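\documentclass{amsart}
\usepackage{esint,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbf{A}}
\newcommand\M{\mathcal{M}}
\newcommand\PP{\mathcal{P}}
\newcommand\ann{\mathcal{A}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise estimates for the fundamental solution]{Pointwise estimates for the fundamental solution of higher-order elliptic systems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fundamental solution of an elliptic system of order $2m$ with bounded measurable coefficients, and its derivatives of order up to $m$ in each variable, obey the pointwise bounds of the constant-coefficient theory up to a factor $\omega(x)\,\omega^*(y)$. The weights lie uniformly locally in $L^p$ for exactly those $p$ for which Meyers's reverse H\"older inequality holds. The bounds come from a Lipschitz estimate that is valid at almost every point, for all solutions and all small scales at once. We deduce endpoint forms of Barton's averaged estimates and a principal value formula for the Newton potential. We also show that her range of derivatives cannot be enlarged if decay at infinity is required.
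\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fundamental solution $E(x,y)$ of the system
\begin{equation*}
(Lu)_j=(-1)^m\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k)
\end{equation*}
in $\R^d$, $d\geq2$. We ask only that the coefficients be bounded and measurable and satisfy G\r{a}rding's inequality. If they are constant, then $E$ may be normalized so that
\begin{equation}\label{eqn:classical}
|\nabla_x^{m-s}\nabla_y^{m-q}E(x,y)|\leq C|x-y|^{s+q-d},\qquad s+q<d.
\end{equation}
Our aim is to find out how much of this bound remains true in general.

For real second-order equations in dimension $d\geq3$, the bound on $E$ itself goes back to \cite{LitSW63,GruW82}. It was extended in \cite{HofK07} to systems whose solutions are locally H\"older continuous. The bounds on the derivatives of $E$ were obtained in \cite{GruW82} for Dini continuous coefficients. Without some such hypothesis \eqref{eqn:classical} is false, because of the singular solutions of \cite{Mey63,DeG68,Maz68,Dav97}; see \cite[Remark~1]{ConGO17}.

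For general coefficients the known estimates are averaged. Barton \cite{Bar16} constructed $E$ for every $L$ as above. She proved that \eqref{eqn:classical} holds in $L^2$ mean over pairs of separated balls, provided $s\leq d/2$ and $q\leq d/2$; see Theorem~\ref{thm:Barton} below. Conlon, Giunti and Otto \cite{ConGO17} proved estimates of the same kind for Green's functions of second-order systems in domains. Barton and Duffy \cite{BarD22} allowed lower-order terms and obtained bounds in mixed norms.

Averaged bounds describe an individual pole only with a loss. If $m=1$ and $d\geq3$, then by \cite{ConGO17} the function $|x-y|^a\nabla_xE(x,y)$ is locally square integrable in $x$, for almost every $y$ and every $a>d/2-1$. Giunti and Otto \cite{GiuO19} proved this for some $a<d/2$ and all $y$ outside a set of zero $p$-capacity, for some $p>2$.

In Section~\ref{sec:Lipschitz} we will show that every operator $L$ satisfies a Lipschitz estimate at almost every point. Specifically, for each $R>0$ there is a function $\omega_R$, depending on $L$ but not on $u$, such that
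\begin{equation}\label{eqn:intro:Lipschitz}
\fint_{B(x,\rho)}|\nabla^mu|^2\leq\omega_R(x)^2\fint_{B(x,r)}|\nabla^mu|^2
\end{equation}
whenever $\rho\leq r\leq R$ and $Lu=0$ in $B(x,r)$. The averages of $\omega_R^p$ over balls of radius $R$ are uniformly bounded for every $p$ for which Meyers's inequality holds. This is Theorem~\ref{thm:Lipschitz}.

In Section~\ref{sec:fundamental} we will prove our main result, Theorem~\ref{thm:main}. It implies that Barton's fundamental solution satisfies
\begin{equation}\label{eqn:intro:main}
|\nabla_x^{m-s}\nabla_y^{m-q}E(x,y)|\leq C\,\omega_R(x)\,\omega_R^*(y)\,|x-y|^{s+q-d}
\end{equation}
for almost every $(x,y)$ with $|x-y|\leq R$, where $\omega_R^*$ is the weight of $L^*$. To our knowledge, \eqref{eqn:intro:Lipschitz} and the case $s=q=0$ of \eqref{eqn:intro:main} are new even for real symmetric second-order equations. In that case, as in all others, no weights of better integrability will do (Proposition~\ref{prp:optimal}). Corollary~\ref{cor:endpoint} gives endpoint forms of the averaged estimates of \cite{Bar16} and removes the loss at almost every pole. Our exceptional set is only Lebesgue null, so we do not improve the capacity bound of \cite{GiuO19}.

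The behavior of the remaining lower-order derivatives was left open in \cite[Section~5.3]{Bar16}. We will show that, in any given ball and after renormalization, the weighted bounds hold for all $0\leq s,q\leq m$. On the other hand, there are operators for which no normalization makes a derivative with $s>d/2$ decay at infinity (Proposition~\ref{prp:infinity}).

The representation of the highest derivatives of the Newton potential in \cite{Bar16,BarD22} is valid only away from the support of the data. In Section~\ref{sec:pv} we will show that it holds almost everywhere as a principal value, and that the maximal truncated integral is bounded on $L^p$; see Theorem~\ref{thm:pv}.

The proof of \eqref{eqn:intro:Lipschitz} rests on the observation that, in the sense of homogenization, an arbitrary operator is close to one with constant coefficients at most scales and locations. Its tools come from several sources. Excess decay relative to correctors, and its proof by compactness, are due to Avellaneda and Lin \cite{AveL87}; see also \cite{ArmS16,GloNO20}, where large-scale Lipschitz estimates are proved for random coefficients. We identify weak limits by the method of Murat and Tartar \cite{MurT97}. Stopping on the averages of test functions is familiar from the solution of the Kato problem \cite{AusHLMT02}. To count the stopping times we use a weak orthogonality of Galerkin approximations. This is due to Feischl \cite{Fei22} (see also \cite{Gan26}) and is closely related to the theorems of \cite{GurG71,Jam72} on bases. Finally, Lemma~\ref{lem:single} uses the low-rank approximation of solutions from \cite{BebH03}; compare \cite{ConGO17}.

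\section{Definitions}\label{sec:dfn}

Functions $u$ take values in $\mathbb{C}^N$. We let $V$ be the space of complex arrays $(\xi_{j,\alpha})$ with $1\leq j\leq N$ and $|\alpha|=m$, so that $\nabla^mu$ takes values in $V$. The letter $e$ runs over the standard basis $\{e_{j,\alpha}\}$ of $V$. The inner product $\langle\xi,\eta\rangle$ is conjugate linear in $\xi$, and $\langle F,G\rangle_\Omega=\int_\Omega\langle F,G\rangle$. Linear maps on $V$ carry the operator norm. We write
\begin{equation*}
[f]_S=\Bigl(\fint_S|f|^2\Bigr)^{1/2},\qquad\ann(x,r)=B(x,2r)\setminus B(x,r).
\end{equation*}
We let $\M$ be the uncentered maximal operator over open balls. Dyadic cubes are half open, and $\ell(Q)$ is the side length of $Q$. We fix a radial, nonnegative $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=1$ and put $\psi_\rho=\rho^{-d}\psi(\cdot/\rho)$.

\subsection{Elliptic operators}

We regard the coefficients as a measurable function $\A$ whose values are linear maps on $V$. We always assume that
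\begin{equation}\label{eqn:elliptic}
|\A(x)|\leq\Lambda,\qquad\re\langle\nabla^m\varphi,\A\nabla^m\varphi\rangle_{\R^d}\geq\lambda\|\nabla^m\varphi\|_{L^2}^2\quad\text{for all }\varphi\in C_c^\infty(\R^d),
\end{equation}
where $\lambda>0$. The operator $L^*$ has coefficients $\A^*$. We say that $\Div_mF=0$ in $\Omega$ if $\langle\nabla^m\varphi,F\rangle_\Omega=0$ for all $\varphi\in C_c^\infty(\Omega)$. A \emph{solution} in a bounded open set $\Omega$ is a function $u\in W^{m,2}(\Omega)$ with $\Div_m\A\nabla^mu=0$ in $\Omega$.

By \cite[Sections~3 and~4]{Bar16}, a solution in $B(x,r)$ satisfies
\begin{gather}
\|\nabla^mu\|_{L^2(B(x,\rho))}\leq C(r-\rho)^{-m}\|u\|_{L^2(B(x,r))},\qquad0<\rho<r,\label{eqn:Caccioppoli}\\
[\nabla^mu]_{B(x,r/2)}\leq C\fint_{B(x,r)}|\nabla^mu|.\label{eqn:L1}
\end{gather}
We call $p\in(2,\infty)$ a \emph{Meyers exponent} for $L$ if there is a constant $C_p$ such that
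\begin{equation}\label{eqn:Meyers}
\Bigl(\fint_B|\nabla^mu|^p\Bigr)^{1/p}\leq C_p[\nabla^mu]_{2B}
\end{equation}
for every ball $B$ and every solution in $2B$. By \cite[Section~4]{Bar16}, there is always a Meyers exponent for which $p$ and $C_p$ depend only on $d$, $m$, $N$, $\lambda$ and $\Lambda$. We let $p_L^+$ be the supremum of the Meyers exponents. Constants $C$ may depend on $d$, $m$, $N$, $\lambda$, $\Lambda$, on the exponents under discussion, and on their constants~$C_p$.

\subsection{The Newton potential and the fundamental solution}

If $F\in L^2(\R^d;V)$, the Lax--Milgram lemma gives a function $u=\Pi^LF$ with $\nabla^mu\in L^2$ and $\Div_m(\A\nabla^mu-F)=0$ in $\R^d$. It is unique up to polynomials of degree less than $m$. We write $T=\nabla^m\Pi^L$. Then $\|T\|_{L^2\to L^2}\leq1/\lambda$ and $T^*=\nabla^m\Pi^{L^*}$.

Shen \cite[Theorem~3.1]{She05} showed the following. If an operator $T$ is bounded on $L^2$, and if $(\fint_B|TF|^{p_1})^{1/p_1}\leq C[TF]_{2B}$ for all balls $B$ and all bounded, compactly supported $F$ that vanish in $4B$, then $T$ is bounded on $L^p$ for $2<p<p_1$. By this and duality, our $T$ is bounded on $L^p$ whenever
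\begin{equation}\label{eqn:range}
(p_{L^*}^+)'<p<p_L^+.
\end{equation}

A \emph{fundamental solution} is an $N\times N$ matrix $E$ of distributions on $\R^d\times\R^d$ such that $\nabla_x^m\nabla_y^mE$ is the Schwartz kernel of $T$. We write
\begin{equation*}
E_{s,q}=\nabla_x^{m-s}\nabla_y^{m-q}E,
\end{equation*}
and we let $K$ be the restriction of $E_{0,0}$ to the set $x\neq y$. We will use the following part of the main theorem of \cite{Bar16}.

\begin{thm}[{\cite[Section~5.4]{Bar16}}]\label{thm:Barton}
There is a fundamental solution $E$ with the following properties. Suppose that
\begin{equation}\label{eqn:admissible}
0\leq s,q\leq\min(m,d/2),\qquad s+q<d.
\end{equation}
There is an $\eps>0$ such that, if $0<4r<R$ and $\delta>0$, then
\begin{equation}\label{eqn:far}
\int_{B(x_0,r)}\int_{\ann(x_0,R)}|E_{s,q}|^2\,dx\,dy\leq
\begin{cases}Cr^{2q}R^{2s}(r/R)^\eps,&q<d/2,\\C(\delta)\,r^{2q}R^{2s}(R/r)^\delta,&q=d/2.\end{cases}
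\end{equation}
The same is true with the roles of $(x,s)$ and $(y,q)$ exchanged. If $s+q>0$, $1\leq\kappa\leq2$ and $\kappa<d/(d-s-q)$, then $E_{s,q}$ is locally integrable and
\begin{equation}\label{eqn:near}
\int_{B(x_0,r)}\int_{B(x_0,r)}|E_{s,q}|^\kappa\,dx\,dy\leq C(\kappa)\,r^{2d+\kappa(s+q-d)}.
\end{equation}
\end{thm}

We will also use the standard fact that a test function orthogonal to all polynomials of degree less than $m$ is a sum of $m$th derivatives of test functions. These may be supported in any open cube that contains the support of the given function.

\section{The Lipschitz estimate at almost every point}\label{sec:Lipschitz}

In this section we will prove the bound \eqref{eqn:intro:Lipschitz}. For $0<\rho\leq r$, let $\omega(x;\rho,r)$ be the least number $\omega\geq1$ such that
\begin{equation*}
[\nabla^mu]_{B(x,\rho)}\leq\omega\,[\nabla^mu]_{B(x,r)}\quad\text{for all solutions $u$ in }B(x,r).
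\end{equation*}
Let
\begin{equation*}
\omega_R(x)=\sup_{0<\rho\leq r\leq R}\omega(x;\rho,r).
\end{equation*}
The corresponding quantities for $L^*$ are marked with a star. The function $\omega_R$ is lower semicontinuous. Indeed, a strict inequality $[\nabla^mu]_{B(x,\rho)}>t[\nabla^mu]_{B(x,r)}$ persists if we decrease $r$ slightly and then move $x$ by a smaller amount.

\begin{thm}\label{thm:Lipschitz}
If $p$ is a Meyers exponent for $L$, then
\begin{equation}\label{eqn:moment}
\fint_{B(x_0,R)}\omega_R^p\leq C\quad\text{for all $x_0\in\R^d$ and all $R>0$.}
\end{equation}
Conversely, if $2<p<\infty$ and \eqref{eqn:moment} holds, then $p$ is a Meyers exponent.
\end{thm}

The converse is immediate, because $|\nabla^mu(x)|\leq\omega_R(x)[\nabla^mu]_{B(x,R)}$ at Lebesgue points. For the rest of this section $p$ is a Meyers exponent. By the definition of $\omega$, H\"older's inequality and \eqref{eqn:Meyers}, if $\rho\leq t\leq r$ then
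\begin{equation}\label{eqn:basic}
\omega(x;\rho,r)\leq\omega(x;\rho,t)\,\omega(x;t,r),\qquad\omega(x;\rho,r)\leq C(r/\rho)^{d/p}.
\end{equation}
It follows that
\begin{equation}\label{eqn:growth}
\omega_r(x)\leq\omega_R(x)\leq C(R/r)^{d/p}\omega_r(x)\quad\text{if }r\leq R.
\end{equation}
Furthermore,
\begin{equation}\label{eqn:center}
\omega(x;\rho,r)\leq C\omega_R(z)\quad\text{if $|x-z|\leq2\sqrt d\,\rho$ and $\rho\leq r\leq R$.}
\end{equation}
For $r\leq12\sqrt d\,\rho$ this follows from \eqref{eqn:basic}. For larger $r$ it follows from the inclusions $B(x,\rho)\subset B(z,3\sqrt d\,\rho)\subset B(z,r/2)\subset B(x,r)$.

\subsection{Solutions in a ball of fixed size}

We begin with the case in which the outer radius $r$ is fixed.

\begin{lem}\label{lem:single}
For every dyadic cube $Q$ there is a measurable function $h_Q$ with $\fint_Qh_Q^p\leq C$ such that $\omega(x;\rho,\ell(Q))\leq h_Q(x)$ for all $x\in Q$ and $\rho\leq\ell(Q)$.
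\end{lem}

\begin{proof}
We may assume that $\ell(Q)=1$. It suffices to define $h_Q$ on each of boundedly many balls of radius $1/16$. Consider one of them, and let $B_t$ be the concentric ball of radius $t$. Let $X_t$ be the closed subspace of $L^2(B_t)$ that consists of the $m$th gradients of solutions in $B_t$.

Let $1/4\leq t<t'\leq1/2$ with $t'-t=1/(4d)$. We claim that the $k$th singular value of the restriction map $X_{t'}\to X_t$ is at most $Ck^{-1/d}$. Normalize $u$ so that its derivatives of order less than $m$ have mean zero in $B_{t'}$. For small $h$, cover $B_{(t+t')/2}$ by at most $Ch^{-d}$ disjoint cubes of side $h$ contained in $B_{t'}$. If $u$ has mean zero on each cube, then \eqref{eqn:Caccioppoli} and the Poincar\'e inequality give
\begin{equation*}
\|\nabla^mu\|_{L^2(B_t)}\leq C\|u\|_{L^2(B_{(t+t')/2})}\leq Ch\|\nabla u\|_{L^2(B_{t'})}\leq Ch\|\nabla^mu\|_{L^2(B_{t'})}.
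\end{equation*}
We have imposed at most $Ch^{-d}$ linear conditions, and so the claim follows.

Composing $d$ such maps, we find that the singular values $\sigma_k$ of the restriction $X_{1/2}\to X_{1/4}$ satisfy $\sigma_k\leq C/k$. Let $g_k\in X_{1/4}$ be the corresponding orthonormal singular vectors, and let $g=\1_{B_{1/8}}(\sum_k\sigma_k^2|g_k|^2)^{1/2}$. By \eqref{eqn:Meyers} and Minkowski's inequality, $\|g\|_{L^p}\leq C$. By the Cauchy--Schwarz and Bessel inequalities, every solution in $B_{1/2}$ satisfies
\begin{equation*}
|\nabla^mu|\leq g\,\|\nabla^mu\|_{L^2(B_{1/2})}\quad\text{almost everywhere in }B_{1/8}.
\end{equation*}
If $x\in B_{1/16}$, then $B_{1/2}\subset B(x,1)$. Thus $\omega(x;\rho,1)\leq C+C\M(g^2)(x)^{1/2}$; for $\rho>1/16$ we use \eqref{eqn:basic}. Since $p>2$, the maximal theorem completes the proof.
\end{proof}

\subsection{Excess decay}

We will measure how far a function $f$ is from being weakly constant in $B(x,r)$ by
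\begin{equation*}
\beta_\delta(f;x,r)=r\,[\nabla(\psi_{\delta r}*f)]_{B(x,r)},\qquad0<\delta<1.
\end{equation*}

\begin{lem}\label{lem:excess}
For every $M\geq1$ there are $\theta\in(0,1/4]$ and $\delta\in(0,1)$, depending only on $M$, $d$, $m$, $N$, $\lambda$ and $\Lambda$, with the following property. Let $G$ and $\widetilde G$ be functions on $B(x,2r)$ whose values are linear maps on $V$. Suppose that, for every $\xi\in V$, $G\xi$ and $\widetilde G\xi$ are the $m$th gradients of solutions for $L$ and for $L^*$, respectively. Suppose also that
\begin{enumerate}
\item $[G]_{B(x,2r)}\leq M$ and $[\widetilde G]_{B(x,2r)}\leq M$;
\item $|\fint_SG-I|\leq1/2$ and $|\fint_S\widetilde G-I|\leq1/2$ for some cube $S\subset B(x,r)$ with $\ell(S)\geq r/(4\sqrt d)$;
\item $\beta_\delta(f;x,r)\leq\delta$, where $f=(G,\A G,\widetilde G,\A^*\widetilde G)$.
\end{enumerate}
Then every solution $u$ in $B(x,r)$ satisfies
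\begin{equation*}
\min_{\xi\in V}\,[\nabla^mu-G\xi]_{B(x,\theta r)}\leq\tfrac12[\nabla^mu]_{B(x,r)}.
\end{equation*}
\end{lem}

\begin{proof}
Take $x=0$ and $r=1$, and write $B_t=B(0,t)$. We will choose $\theta$ at the end of the proof. If no $\delta$ works, then there are counterexamples $\A_n$, $G_n$, $\widetilde G_n$, $S_n$, $u_n$ with $\delta_n\to0$ and $[\nabla^mu_n]_{B_1}=1$. After subtracting polynomials and passing to a subsequence, we have that $u_n\rightharpoonup u$ in $W^{m,2}(B_1)$ and $f_n\rightharpoonup f$ in $L^2(B_2)$. We may also assume that $\1_{S_n}/|S_n|$ converges in $L^2$.

Because $\psi_{\delta_n}*f_n\rightharpoonup f$ in $L^2(B_1)$, condition (3) shows that $f$ is constant in $B_1$. By (2), the limits of $G_n$ and $\widetilde G_n$ are within $1/2$ of $I$. We multiply $G_n$ and $\widetilde G_n$ on the right by the inverses of these limits; this does not affect the conclusion. Then, in $L^2(B_1)$,
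\begin{equation*}
G_n\rightharpoonup I,\qquad\widetilde G_n\rightharpoonup I,\qquad\A_nG_n\rightharpoonup\A_0,\qquad\A_n^*\widetilde G_n\rightharpoonup\A_1,
\end{equation*}
where $\A_0$ and $\A_1$ are constant and $|\A_0|\leq CM$. We may write $G_n\xi=\xi+\nabla^m(w_n\xi)$, where $w_n\xi$ is linear in $\xi$, tends to zero weakly in $W^{m,2}(B_1)$, and so tends to zero strongly in $W^{m-1,2}(B_1)$.

Recall the div-curl lemma: if $v_n\rightharpoonup v$ in $W^{m,2}(B_1)$, $F_n\rightharpoonup F$ in $L^2(B_1)$ and $\Div_mF_n=0$, then $\langle\nabla^mv_n,F_n\rangle\to\langle\nabla^mv,F\rangle$ as distributions. (Test $F_n$ against $\nabla^m(\varphi v_n)$, and use the Leibniz rule and Rellich's theorem.)

Suppose that $v_n$ is a solution for $\A_n$, that $v_n\rightharpoonup v$, and that $\A_n\nabla^mv_n\rightharpoonup F$. The div-curl lemma applies to both sides of the identity
\begin{equation*}
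\langle\widetilde G_n\xi,\A_n\nabla^mv_n\rangle=\langle\A_n^*\widetilde G_n\xi,\nabla^mv_n\rangle,
\end{equation*}
and yields $F=\A_1^*\nabla^mv$. Taking $\nabla^mv_n=G_ne$ gives $\A_1^*=\A_0$. Taking $v_n=u_n$, along a further subsequence, gives $\Div_m\A_0\nabla^mu=0$ in $B_1$.

We next show that $\A_0$ is elliptic. Let $\varphi\in C_c^\infty(B_1)$, and let
\begin{equation*}
\varphi_n=\varphi+\sum_e\langle e,\nabla^m\varphi\rangle\,w_ne.
\end{equation*}
Then $\nabla^m\varphi_n-G_n\nabla^m\varphi\to0$ in $L^2$, and so $\nabla^m\varphi_n\rightharpoonup\nabla^m\varphi$. By the div-curl lemma, $\langle G_ne,\A_nG_ne'\rangle\to\langle e,\A_0e'\rangle$ as distributions. Hence
\begin{equation*}
\re\langle\nabla^m\varphi,\A_0\nabla^m\varphi\rangle_{B_1}=\lim_n\re\langle\nabla^m\varphi_n,\A_n\nabla^m\varphi_n\rangle_{B_1}\geq\lambda\|\nabla^m\varphi\|_{L^2}^2.
\end{equation*}
By scaling, this holds for all $\varphi\in C_c^\infty(\R^d)$. Interior regularity for constant coefficients now gives $|\nabla^{m+1}u|\leq C(M)$ in $B_{1/2}$.

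Let $P$ be the Taylor polynomial of $u$ of degree $m$ at $0$, and let $\xi=\nabla^mP$. The function $u_n-P-w_n\xi$ is a solution for $\A_n$. Its $m$th gradient is $\nabla^mu_n-G_n\xi$, and it tends to $u-P$ in $L^2(B_1)$. By \eqref{eqn:Caccioppoli},
\begin{equation*}
\limsup_n\,[\nabla^mu_n-G_n\xi]_{B_\theta}\leq C\theta^{-m}[u-P]_{B_{2\theta}}\leq C'(M)\,\theta.
\end{equation*}
If we choose $\theta\leq1/4$ with $C'(M)\theta\leq1/4$, this is a contradiction.
\end{proof}

\subsection{Correctors and stopping cubes}

Let $Q$ be a dyadic cube and let $\xi\in V$. By the Lax--Milgram lemma there is a unique $w_Q\xi\in W_0^{m,2}(Q)$ such that
\begin{equation*}
G_Q\xi=\xi+\nabla^m(w_Q\xi)\quad\text{satisfies}\quad\Div_m\A G_Q\xi=0\text{ in }Q.
\end{equation*}
Define $\widetilde w_Q$ and $\widetilde G_Q$ in the same way from $\A^*$. Then $G_Q$ and $\widetilde G_Q$ have mean $I$ on $Q$, and $[G_Q]_Q+[\widetilde G_Q]_Q\leq C$. Let $\mathcal S(Q)$ be the family of maximal dyadic cubes $S\subset Q$ such that
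\begin{equation*}
\Bigl|\fint_SG_Q-I\Bigr|>\frac12\quad\text{or}\quad\Bigl|\fint_S\widetilde G_Q-I\Bigr|>\frac12.
\end{equation*}
For $x\in Q$, let $t_Q(x)$ be the side length of the cube of $\mathcal S(Q)$ that contains $x$, or zero if there is no such cube. The next lemma states that, at most points, the Lipschitz estimate holds down to the scale $t_Q(x)$.

\begin{lem}\label{lem:tree}
Let $0<\eta<1$. Every dyadic cube $Q$ contains a set $Z_Q$ with $|Z_Q|\leq\eta|Q|$ such that
\begin{equation*}
\omega(x;\rho,r)\leq C(\eta)\quad\text{whenever $x\in Q\setminus Z_Q$ and $t_Q(x)\leq\rho\leq r\leq\ell(Q)$.}
\end{equation*}
\end{lem}

\begin{proof}
Assume that $\ell(Q)=1$. Write $G=G_Q$ and $\widetilde G=\widetilde G_Q$, extend these functions by zero, and define $f$ as in Lemma~\ref{lem:excess}. Choose $M$ and $c$, depending on $\eta$, so that each of the sets
\begin{equation*}
\{x\in Q:\M(|G|^2+|\widetilde G|^2)(x)>M^2\},\qquad\{x\in Q:\dist(x,\partial Q)\leq2c\}
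\end{equation*}
has measure at most $\eta/3$. Let $\theta$ and $\delta$ be given by Lemma~\ref{lem:excess}, and let $r_k=c\,\theta^k$ for $k\geq0$. Let $n(x)$ be the number of $k$ with $\beta_\delta(f;x,r_k)>\delta$. By the theorems of Fubini and Plancherel,
\begin{equation*}
\int_{\R^d}n(x)\,dx\leq\delta^{-2}\sum_kr_k^2\|\nabla(\psi_{\delta r_k}*f)\|_{L^2}^2\leq C\delta^{-4}\|f\|_{L^2}^2\leq C\delta^{-4}.
\end{equation*}
So there is an $n_0=n_0(\eta)$ such that $\{x\in Q:n(x)>n_0\}$ has measure at most $\eta/3$. Let $Z_Q$ be the union of these three sets.

Fix $x\in Q\setminus Z_Q$, and write $B_k=B(x,r_k)$. Suppose that $r_k\geq4\sqrt d\,t_Q(x)$. Let $S$ be the dyadic cube containing $x$ with $r_k/(4\sqrt d)<\ell(S)\leq r_k/(2\sqrt d)$. Then $S\subset B_k$. Since $\ell(S)>t_Q(x)$, the cube $S$ satisfies condition (2) of Lemma~\ref{lem:excess}. In particular,
\begin{equation}\label{eqn:nondegenerate}
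C^{-1}|\xi|\leq[G\xi]_{B_k}\leq M|\xi|\quad\text{for all }\xi\in V.
\end{equation}

Now let $i\leq j$ with $r_j\geq4\sqrt d\,t_Q(x)$, and let $u$ be a solution in $B_i$. For $i\leq k\leq j$, let $\epsilon_k$ be the minimum of $[\nabla^mu-G\xi]_{B_k}$, attained at $\xi=\xi_k$. We always have $\epsilon_{k+1}\leq\theta^{-d/2}\epsilon_k$. For all but $n_0$ values of $k$, we may apply Lemma~\ref{lem:excess} to a solution whose gradient is $\nabla^mu-G\xi_k$, and then $\epsilon_{k+1}\leq\epsilon_k/2$. Therefore
\begin{equation*}
\epsilon_k\leq C(\eta)\,2^{i-k}[\nabla^mu]_{B_i}.
\end{equation*}
By \eqref{eqn:nondegenerate}, $|\xi_i|\leq C[\nabla^mu]_{B_i}$ and $|\xi_{k+1}-\xi_k|\leq C(\eta)\epsilon_k$. Summing, we find that
\begin{equation*}
[\nabla^mu]_{B_j}\leq\epsilon_j+M|\xi_j|\leq C(\eta)[\nabla^mu]_{B_i}.
\end{equation*}
Thus $\omega(x;r_j,r_i)\leq C(\eta)$. Every positive number in $[t_Q(x),1]$ is comparable to one of the radii $r_k\geq4\sqrt d\,t_Q(x)$, unless there are no such radii, in which case $t_Q(x)$ is comparable to $1$. The lemma now follows from \eqref{eqn:basic}.
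\end{proof}

When a stopping cube is reached, we start again with the correctors of that cube. Given $Q_0$, let $\mathcal F_0=\{Q_0\}$, let $\mathcal F_{k+1}=\bigcup_{Q\in\mathcal F_k}\mathcal S(Q)$, and let $\Omega_k$ be the union of the cubes in $\mathcal F_k$. A single generation need not lose a definite proportion of the measure, but many generations together must.

\begin{lem}\label{lem:packing}
Let $\Gamma=\Lambda/\lambda$. Then $|\Omega_{2^n}|\leq C(1-\frac1{4\Gamma^2})^n|Q_0|$ for all $n\geq0$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of families $\mathbf v=(v_e,\widetilde v_e)_e$ of functions in $W_0^{m,2}(Q_0)$, with the $L^2$ norm of their $m$th gradients. Let
\begin{equation*}
b(\mathbf v,\mathbf w)=\sum_e\langle\nabla^mv_e,\A\nabla^mw_e\rangle_{Q_0}+\langle\nabla^m\widetilde v_e,\A^*\nabla^m\widetilde w_e\rangle_{Q_0}.
\end{equation*}
Let $\mathcal H_k$ be the orthogonal sum, over $Q\in\mathcal F_k$, of the subspaces of families in $W_0^{m,2}(Q)$. These spaces decrease with $k$. Define $J_k\colon\mathcal H\to\mathcal H_k$ by requiring that $b(\mathbf v,J_k\mathbf w)=b(\mathbf v,\mathbf w)$ for all $\mathbf v\in\mathcal H_k$. By \eqref{eqn:elliptic}, $\|J_k\|\leq\Gamma$ and $J_kJ_l=J_{\max(k,l)}$. Put $\Delta_k=J_k-J_{k+1}$.

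Let $\mathbf w=(w_{Q_0}e,\widetilde w_{Q_0}e)_e$, so that $\|\mathbf w\|^2\leq C|Q_0|$. By uniqueness of the correctors, $J_k\mathbf w=(w_Qe,\widetilde w_Qe)_e$ on each $Q\in\mathcal F_k$. If $S\in\mathcal S(Q)$, then $\nabla^mJ_{k+1}\mathbf w$ has mean zero on $S$. The mean of $\nabla^m\Delta_k\mathbf w$ on $S$ therefore consists of the columns of $\fint_SG_Q-I$ and $\fint_S\widetilde G_Q-I$. By the definition of $\mathcal S(Q)$ and Jensen's inequality,
\begin{equation}\label{eqn:jump}
\|\Delta_k\mathbf w\|^2\geq|\Omega_{k+1}|/4.
\end{equation}

Choose unit vectors $\mathbf z_k$ whose inner product with $\Delta_k\mathbf w$ is $\|\Delta_k\mathbf w\|$, and let $\mathbf f_k=\Delta_k^*\mathbf z_k$. Then $\|\mathbf f_k\|\leq2\Gamma$. Also, $J_l^*\mathbf f_k=0$ if $k<l$, and $J_l^*\mathbf f_k=\mathbf f_k$ if $k\geq l$. Let $X=\sum_{i\leq k<l}\mathbf f_k$ and $Y=\sum_{l\leq k<j}\mathbf f_k$. Then $\|Y\|=\|J_l^*(Y-X)\|\leq\Gamma\|X-Y\|$, and so
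\begin{equation*}
\|X+Y\|^2=2\|X\|^2+2\|Y\|^2-\|X-Y\|^2\leq(4-\Gamma^{-2})\max(\|X\|^2,\|Y\|^2).
\end{equation*}
By induction, a sum of $2^n$ consecutive $\mathbf f_k$ has norm at most $2\Gamma(4-\Gamma^{-2})^{n/2}$. The sets $\Omega_k$ decrease, and so by \eqref{eqn:jump},
\begin{equation*}
2^{n-1}|\Omega_{2^n}|^{1/2}\leq\sum_{k<2^n}\|\Delta_k\mathbf w\|\leq\Bigl\|\sum_{k<2^n}\mathbf f_k\Bigr\|\,\|\mathbf w\|\leq C(4-\Gamma^{-2})^{n/2}|Q_0|^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lipschitz}]
We first show that there is a constant $C_0$ such that, for every dyadic cube $Q_0$,
\begin{equation}\label{eqn:half}
U(Q_0)=\{x\in Q_0:\omega_{\ell(Q_0)}(x)\leq C_0\}\quad\text{satisfies}\quad|U(Q_0)|\geq|Q_0|/2.
\end{equation}
By Lemma~\ref{lem:packing} there is a $k_0$, independent of $Q_0$, with $|\Omega_{k_0}|\leq|Q_0|/4$. Apply Lemma~\ref{lem:tree} with $\eta=1/(4k_0)$. The sets $Z_Q$ with $Q\in\mathcal F_k$ and $k<k_0$ have total measure at most $|Q_0|/4$. Let $x\in Q_0$ lie neither in these sets nor in $\Omega_{k_0}$. Then there is a chain $Q_0\supset\dots\supset Q_k\ni x$ with $k<k_0$, $Q_{i+1}\in\mathcal S(Q_i)$ and $t_{Q_k}(x)=0$. Lemma~\ref{lem:tree} applies on each interval $[\ell(Q_{i+1}),\ell(Q_i)]$ and on $(0,\ell(Q_k)]$. By \eqref{eqn:basic}, $\omega_{\ell(Q_0)}(x)\leq C(\eta)^{k_0}$. This proves \eqref{eqn:half}.

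For a dyadic cube $Q$, let $\mathcal C(Q)$ be the family of maximal dyadic subcubes that do not meet $U(Q)$. Since $U(Q)$ is relatively closed, they cover $Q\setminus U(Q)$. Their total measure is at most $|Q|/2$. Let $x\in S\in\mathcal C(Q)$. The parent of $S$ meets $U(Q)$, and so \eqref{eqn:center} gives $\omega(x;\rho,r)\leq C$ for $\ell(S)\leq\rho\leq r\leq\ell(Q)$. If $\rho<\ell(S)<r\leq\ell(Q)$, then \eqref{eqn:basic} and Lemma~\ref{lem:single} give $\omega(x;\rho,r)\leq Ch_S(x)$. Hence
\begin{equation*}
\omega_{\ell(Q)}(x)\leq\max\bigl(\omega_{\ell(S)}(x),\,Ch_S(x)\bigr).
\end{equation*}
There is no constant in front of the first term, so we may iterate this inequality. Let $\mathcal T$ consist of all the descendants of $Q$ under $\mathcal C$. Then $\sum_{S\in\mathcal T}|S|\leq|Q|$, and almost every point lies in only finitely many cubes of $\mathcal T$. Thus
\begin{equation*}
\int_Q\omega_{\ell(Q)}^p\leq C_0^p|Q|+C\sum_{S\in\mathcal T}\int_Sh_S^p\leq C|Q|.
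\end{equation*}
To obtain \eqref{eqn:moment}, cover $B(x_0,R)$ by dyadic cubes with $R\leq\ell(Q)<2R$.
\end{proof}

\section{The fundamental solution}\label{sec:fundamental}

In this section we will prove pointwise bounds on the fundamental solution, derive their consequences, and show that they are sharp.

We will need a normalization adapted to a ball $B=B(x_0,R)$. Fix a real $\phi_0\in C_c^\infty(\{3<|w|<4\})$ with $\int\phi_0=1$, and let $\phi(w)=R^{-d}\phi_0((w-x_0)/R)$. Let
\begin{equation*}
\PP u(x)=\sum_{|\gamma|<m}\int\phi(w)\,\partial^\gamma u(w)\,\frac{(x-w)^\gamma}{\gamma!}\,dw
\end{equation*}
be the averaged Taylor polynomial of $u$. It is defined for all distributions $u$. Given a fundamental solution $E$, we let
\begin{equation*}
E^B=(1-\PP_x)(1-\PP_y)E.
\end{equation*}
This differs from $E$ by terms that are polynomials of degree less than $m$ in $x$ or in $y$, and so it is again a fundamental solution.

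\begin{thm}\label{thm:main}
Let $L$ satisfy \eqref{eqn:elliptic}. Let $p$ and $p_*$ be Meyers exponents for $L$ and $L^*$ such that $d/p$ and $d/p_*$ are not integers. Put
\begin{equation*}
\nu_s=(1-sp/d)_+,\qquad\nu_q^*=(1-qp_*/d)_+,\qquad W_R(x,y)=\omega_R(x)^{\nu_s}\,\omega_R^*(y)^{\nu_q^*}.
\end{equation*}
If $E$ is the fundamental solution of Theorem~\ref{thm:Barton}, and if $s$ and $q$ satisfy \eqref{eqn:admissible}, then
\begin{equation}\label{eqn:global}
|E_{s,q}(x,y)|\leq C\,W_{|x-y|}(x,y)\,|x-y|^{s+q-d}\quad\text{for a.e.\ }(x,y)\in\R^d\times\R^d.
\end{equation}

Furthermore, let $B$ be a ball of radius $R$, and let $s$ and $q$ be any integers with $0\leq s,q\leq m$. Then $E^B_{s,q}$ is a function in $B\times B$ (off the diagonal, if $s=q=0$), and almost everywhere in $B\times B$,
\begin{equation}\label{eqn:local}
|E^B_{s,q}(x,y)|\leq C\,W_R(x,y)\cdot
\begin{cases}|x-y|^{s+q-d},&s+q<d,\\\log(4R/|x-y|),&s+q=d,\\R^{s+q-d},&s+q>d.\end{cases}
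\end{equation}
\end{thm}

The three cases in \eqref{eqn:local} are those that occur for $(-\Delta)^m$. By Theorem~\ref{thm:Lipschitz}, the factor $\omega_R^{\nu_s}$ lies locally in $L^{dp/(d-sp)}$ if $sp<d$. It is absent if $sp>d$. The highest-order case does not involve $p$ or $p_*$, and states that
\begin{equation}\label{eqn:K}
|K(x,y)|\leq C\,\frac{\omega_{|x-y|}(x)\,\omega^*_{|x-y|}(y)}{|x-y|^d}.
\end{equation}

\subsection{The pointwise bounds}

In this subsection norms and inner products are those of $L^2(\R^d)$. We begin with the following lemma.

\begin{lem}\label{lem:pairing}
Let $a,b\in L^2(\R^d;V)$, and suppose that $a=0$ outside $B(x,t)$. If $t\leq\sigma$ and $\Div_mb=0$ in $B(x,\sigma)$, then
\begin{equation}\label{eqn:one}
|\langle a,Tb\rangle|\leq C\,\omega(x;t,\sigma)\,(t/\sigma)^{d/2}\|a\|\,\|b\|.
\end{equation}
If $b=0$ outside $B(y,\tau)$ and $\max(t,\tau)\leq\sigma\leq|x-y|/2$, then
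\begin{equation}\label{eqn:two}
|\langle a,Tb\rangle|\leq C\,\omega(x;t,\sigma)\,\omega^*(y;\tau,\sigma)\,(t\tau/\sigma^2)^{d/2}\|a\|\,\|b\|.
\end{equation}
\end{lem}

\begin{proof}
In both cases $\Pi^Lb$ is a solution in $B(x,\sigma)$, and so
\begin{equation*}
|\langle a,Tb\rangle|\leq\omega(x;t,\sigma)(t/\sigma)^{d/2}\|a\|\,\|Tb\|_{L^2(B(x,\sigma))}.
\end{equation*}
This gives \eqref{eqn:one}. In the second case, the last norm is the supremum of $|\langle b,T^*c\rangle|$ over unit vectors $c\in L^2(B(x,\sigma))$. Such $c$ vanish in $B(y,\sigma)$, so we may apply \eqref{eqn:one} to $L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $B=B(x_0,R)$. Let $D=\partial_x^\gamma\partial_y^\zeta E^B_{jk}$, where $|\gamma|=m-s$ and $|\zeta|=m-q$. For $0<\rho<R/100$, let $D_\rho$ be the mollification of $D$ by $\psi_\rho$ in each variable. Fix $x,y\in B$.

We first express $D_\rho(x,y)$ in terms of $T$. Suppose that $a$ and $b$ are real, compactly supported $L^2$ arrays such that, for all smooth $u$,
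\begin{equation}\label{eqn:ab}
\langle a,\nabla^mu\rangle=\psi_\rho*\partial^\gamma(u-\PP u)_j(x),\qquad\langle b,\nabla^mu\rangle=\psi_\rho*\partial^\zeta(u-\PP u)_k(y).
\end{equation}
We claim that $D_\rho(x,y)=\langle a,Tb\rangle$. The right-hand sides of \eqref{eqn:ab} are pairings of $u$ with test functions that are orthogonal to polynomials of degree less than $m$. So \eqref{eqn:ab} has solutions $a,b\in C_c^\infty$, and for these the claim is the definition of a fundamental solution. Since $T$ and $T^*$ take values in the space of $m$th gradients, all solutions give the same value of $\langle a,Tb\rangle$. This proves the claim.

If $s=0$, we take $a=\psi_\rho(x-\cdot)\,e_{j,\gamma}$. If $s\geq1$, we use Sobolev's formula
\begin{gather*}
(u-\PP u)(x')=\sum_{|\alpha|=m}\int I_\alpha(x',z)\,\partial^\alpha u(z)\,dz,\\
I_\alpha(x',z)=\frac m{\alpha!}(x'-z)^\alpha\int_1^\infty\phi(x'+t(z-x'))\,t^{d-1}\,dt,
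\end{gather*}
which is Taylor's formula averaged against $\phi$. If $x'\in2B$, then $I_\alpha(x',\cdot)$ is supported in $4B$, and only $t\leq6R/|x'-z|$ contributes to the integral. Hence $|\partial_{x'}^\gamma I_\alpha(x',z)|\leq C|x'-z|^{s-d}$. We take
\begin{equation*}
a(z)=\sum_{|\alpha|=m}e_{j,\alpha}\int\psi_\rho(x-x')\,\partial_{x'}^\gamma I_\alpha(x',z)\,dx'.
\end{equation*}
In either case $a=0$ outside $B(x,5R)$, and
\begin{equation}\label{eqn:a}
|a(z)|\leq C(\rho+|z-x|)^{s-d},\qquad\Div_ma=0\text{ in }3B\setminus\overline{B(x,\rho)}.
\end{equation}
The last property follows from \eqref{eqn:ab}, because $\phi=0$ in $3B$. We choose $b$ in the same way, with $y$ and $q$ in place of $x$ and $s$.

Let $r=\max(|x-y|,8\rho)$. We split $a$ into pieces $a_t$, where $t$ is of the form $2^ir$. Suppose first that $r=|x-y|$. Let $t_0$ be the least such number with $t_0\geq\rho$, so that $t_0\leq r/4$. The \emph{inner} pieces are $a_{t_0}=a\1_{B(x,t_0)}$ and $a_t=a\1_{\ann(x,t/2)}$ for $t_0<t\leq r/4$. The \emph{outer} pieces are
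\begin{equation*}
a_{4r}=a\1_{B(x,4r)\setminus B(x,r/4)},\qquad a_t=a\1_{\ann(x,t/2)}\quad\text{for }t\geq8r.
\end{equation*}
If $r>|x-y|$, there are no inner pieces, and we let $a_{4r}=a\1_{B(x,4r)}$ instead. In all cases $a_t=0$ outside $B(x,t)$, $\|a_t\|\leq Ct^{s-d/2}$, and $a_t=0$ for $t>10R$. Split $b$ into pieces $b_\tau$ about $y$ in the same way.

For any $h\geq1$ and any $\tau$, we have that
\begin{equation}\label{eqn:sum}
\sum_{t\leq\tau,\ a_t\neq0}t^s\min\bigl(h,(\tau/t)^{d/p}\bigr)\leq C\tau^sh^{\nu_s}.
\end{equation}
If $s\geq1$, this follows by summing geometric series, since $s\neq d/p$. If $s=0$, there is at most one term.

Suppose that $b_\tau$ is outer and $t\leq\tau$. We claim that
\begin{equation}\label{eqn:outer}
|\langle a_t,Tb_\tau\rangle|\leq Ct^s\tau^{q-d}\min\bigl(\omega_\tau(x),(\tau/t)^{d/p}\bigr).
\end{equation}
If $t>\tau/16$, this follows from the boundedness of $T$ on $L^2$. If $t\leq\tau/16$, then $\Div_mb_\tau=0$ in $B(x,\tau/16)$. Indeed, if $\tau\geq8r$, then $b_\tau$ vanishes in this ball. If $\tau=4r$, then $a_t$ is inner and $r=|x-y|$; so $b_\tau=b$ in this ball, and the analogue of \eqref{eqn:a} applies. Now \eqref{eqn:outer} follows from \eqref{eqn:one} and \eqref{eqn:basic}. A symmetric bound holds if $a_t$ is outer and $\tau\leq t$.

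If both pieces are inner, then \eqref{eqn:two} with $\sigma=r/4$ gives
\begin{equation*}
|\langle a_t,Tb_\tau\rangle|\leq Ct^s\tau^qr^{-d}\min\bigl(\omega_r(x),(r/t)^{d/p}\bigr)\min\bigl(\omega_r^*(y),(r/\tau)^{d/p_*}\bigr).
\end{equation*}
We sum over all pairs, using \eqref{eqn:sum} and its analogue for $b$. This yields
\begin{equation}\label{eqn:key}
|D_\rho(x,y)|\leq Cr^{s+q-d}W_r(x,y)+C\sum_{4r\leq\tau\leq10R}\tau^{s+q-d}\bigl(\omega_\tau(x)^{\nu_s}+\omega_\tau^*(y)^{\nu_q^*}\bigr).
\end{equation}

By \eqref{eqn:growth}, and because $r\geq|x-y|$, it follows that $|D_\rho|$ is at most the right-hand side of \eqref{eqn:local}, uniformly in $\rho$. Since $\omega_R$ and $\omega_R^*$ lie in $L^2(B)$, this majorant is integrable on $B\times B$ if $s+q>0$. It is locally integrable off the diagonal in any case. As $D_\rho\to D$ in the sense of distributions, $D$ is a function with the same bound. This proves \eqref{eqn:local}.

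Now assume \eqref{eqn:admissible}. By \eqref{eqn:growth}, if $\tau\geq r$ then
\begin{equation*}
\tau^{s+q-d}\omega_\tau(x)^{\nu_s}\leq Cr^{s+q-d}\omega_r(x)^{\nu_s}\,(\tau/r)^{\max(s,d/p)+q-d}.
\end{equation*}
The last exponent is negative, because $s+q<d$ and $d/p+q<d$. The terms with $\omega^*$ are similar. Thus, letting $\rho\to0$ in \eqref{eqn:key}, we see that $E^B_{s,q}$ satisfies \eqref{eqn:global} in $B\times B$, with a constant independent of $B$.

It remains to show that if $B=B(0,R)$, then $E^B_{s,q}\to E_{s,q}$ as $R\to\infty$. We have that $E-E^B=\PP_xE+\PP_yE-\PP_x\PP_yE$. If $|\gamma|=m$, then $\partial^\gamma\PP u=0$. If $|\gamma|<m$, then $\partial^\gamma\PP u$ is an averaged Taylor polynomial of $\partial^\gamma u$, and integration by parts gives
\begin{equation*}
\sup_B|\partial^\gamma\PP u|\leq C\fint_{\ann(0,2R)}|\partial^\gamma u|.
\end{equation*}
Fix a ball $B_0$ centered at the origin. By \eqref{eqn:far}, the norm of $(\PP_xE)_{s,q}$ in $L^1(B_0\times B_0)$ is $O(R^{s-d/2-\eps/2})$ if $q<d/2$. It is $O(R^{s-d/2+1/4})$ if $q=d/2$, and in that case $s\leq d/2-1$. So it tends to zero, and by symmetry so does that of $(\PP_yE)_{s,q}$. Finally, $(\PP_x\PP_yE)_{s,q}$ vanishes unless $s,q\geq1$, and then it is $O(R^{s+q-d})$ by \eqref{eqn:near} with $\kappa=1$. This proves \eqref{eqn:global}.
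\end{proof}

\subsection{Endpoint estimates}

Integrating \eqref{eqn:global}, we obtain the endpoints that are missing from Theorem~\ref{thm:Barton}, and the classical rate of growth at almost every pole.

\begin{cor}\label{cor:endpoint}
Let $E$ be as in Theorem~\ref{thm:Barton}, and assume \eqref{eqn:admissible}.
\begin{enumerate}
\item If $q=d/2$, then \eqref{eqn:far} holds with $\delta=0$.
\item If $s+q>0$ and $\kappa=d/(d-s-q)$, then for every ball $B$ and every $h>0$,
\begin{equation*}
|\{(x,y)\in B\times B:|E_{s,q}(x,y)|>h\}|\leq C|B|\,h^{-\kappa}.
\end{equation*}
\item For almost every $y$ there is a $C(y)<\infty$ such that
\begin{equation*}
[E_{s,q}(\cdot,y)]_{\ann(y,r)}\leq C(y)\,r^{s+q-d}\quad\text{for all }0<r\leq1.
\end{equation*}
\end{enumerate}
\end{cor}

\begin{proof}
If $q=d/2$, then $\nu_q^*=0$. By \eqref{eqn:global} and \eqref{eqn:moment}, the integral in \eqref{eqn:far} is then at most $Cr^dR^{2s+2q-d}=Cr^{2q}R^{2s}$. This proves (1).

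For (2), observe that $\nu_s/p=(1/p-s/d)_+<1/\kappa$, and likewise $\nu_q^*/p_*<1/\kappa$. Choose $\kappa_1>\kappa$ with $\kappa_1\nu_s\leq p$ and $\kappa_1\nu_q^*\leq p_*$. Let $\tau$ be at most the diameter of $B$. Covering $B$ by balls of radius $\tau$, and using \eqref{eqn:global} and \eqref{eqn:moment}, we see that
\begin{equation*}
\int_B\int_{\ann(x,\tau)}|E_{s,q}|^{\kappa_1}\,dy\,dx\leq C|B|\,\tau^{d-d\kappa_1/\kappa}.
\end{equation*}
Let $\tau_0=h^{-\kappa/d}$. Sum over $\tau=2^i\tau_0$, $i\geq0$, and apply Chebyshev's inequality. The part of the level set where $|x-y|\geq\tau_0$ then has measure at most $C|B|\tau_0^d$. The same is clearly true of the remaining part.

In (3) we may take $C(y)=C\omega_2^*(y)\,\M(\omega_2^2\1_{B(y,2)})(y)^{1/2}$, which is finite almost everywhere.
\end{proof}

\subsection{Sharpness}

We first show that no other weights are more integrable than ours. This is true for each individual operator.

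\begin{prp}\label{prp:optimal}
Let $2<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $p$ is a Meyers exponent for $L$.
\item For each $R>0$ there are functions $w_R,w_R^*\geq0$ such that
\begin{equation*}
|K(x,y)|\leq w_R(x)\,w_R^*(y)\,|x-y|^{-d}\quad\text{for a.e.\ $(x,y)$ with }|x-y|\leq R,
\end{equation*}
and the averages of $w_R^p$ and $(w_R^*)^2$ over $B(x_0,R)$ are bounded uniformly in $x_0$ and $R$.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{eqn:K} and Theorem~\ref{thm:Lipschitz}, (1) implies (2). Assume (2). Let $B$ have radius $r$, and let $u$ be a solution in $2B$ whose derivatives of order less than $m$ have mean zero in $2B$. Let $\chi$ be a cutoff that equals $1$ in $\frac53B$ and is supported in $\frac{11}6B$. Let $S=2B\setminus\overline{\frac32B}$, and let $\chi_1\in C_c^\infty(S)$ be a cutoff that equals $1$ near the closure of $\frac{11}6B\setminus\frac53B$.

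The quantity $\langle\nabla^m\varphi,\A\nabla^m(\chi u)\rangle_{\R^d}$ is unchanged if we replace $\varphi$ by $\chi_1(\varphi-P)$, where $P$ is any polynomial of degree less than $m$. Since $S$ is connected, the Poincar\'e inequality bounds it by $C\|\nabla^m\varphi\|_{L^2(S)}\|\nabla^mu\|_{L^2(2B)}$. Therefore $\nabla^m(\chi u)=TF$ for some $F\in L^2(S)$ with $\|F\|_{L^2}\leq C\|\nabla^mu\|_{L^2(2B)}$. For almost every $x\in B$, it follows that
\begin{equation*}
|\nabla^mu(x)|\leq\int_S|K(x,y)|\,|F(y)|\,dy\leq Cw_{3r}(x)\,[\nabla^mu]_{2B}.
\end{equation*}
This implies \eqref{eqn:Meyers}.
\end{proof}

We now show that the restriction to $s,q\leq d/2$ is necessary at infinity. The example is of the type introduced in \cite{DeG68,Maz68,Dav97}.

\begin{prp}\label{prp:infinity}
Let $N=1$ and $m>d/2$. There is an operator $L$ with real, symmetric, uniformly positive definite coefficients that has the following property. If $E$ is any fundamental solution, $d/2<s\leq m$ and $0\leq q\leq m$, and if $E_{s,q}$ is a function off the diagonal, then
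\begin{equation*}
\fint_{\ann(0,R)}\int_{B(0,1)}|E_{s,q}(x,y)|\,dy\,dx\geq cR^{s-d/2-1/4}\quad\text{for all }R\geq2,
\end{equation*}
where $c>0$. In particular, $E_{s,q}$ does not decay at infinity.
\end{prp}

\begin{proof}
Note that $m\geq2$. Let $0<|a|<1/2$, let $\mu=m-d/2+a$, and put $u=|x|^\mu$ and $v=|x|^{\mu-2a}$. On the first coordinate axis, the ratio of $\partial_1^mu$ to $\partial_1^{m-2}\partial_2^2u$ is $\mu-1$. The same ratio for $v$ is $\mu-2a-1$. So $\nabla^mu$ and $\nabla^mv$ are nowhere parallel.

Let $(\xi,\eta)=\sum_\alpha\frac{m!}{\alpha!}\xi_\alpha\eta_\alpha$ be the rotation-invariant inner product on real arrays. Let $\sigma\neq0$ be the component of $\nabla^mu$ orthogonal to $\nabla^mv$ in this inner product. Define $\A$ by
\begin{equation*}
\langle\xi,\A\eta\rangle=(\xi,\eta)-\frac{(\xi,\nabla^mu)(\eta,\nabla^mu)}{(\nabla^mu,\nabla^mu)}+\frac{(\xi,\sigma)(\eta,\sigma)}{(\sigma,\sigma)}.
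\end{equation*}
Then $\A$ is symmetric, positive definite, homogeneous of degree zero, and smooth away from the origin. Moreover, $\langle\xi,\A\nabla^mu\rangle=(\xi,\sigma)$.

We claim that $Lu=0$ in the sense of distributions. By rotation invariance, away from the origin it suffices to test against $\varphi=f(|x|)v$ with $f\in C_c^\infty(0,\infty)$. By homogeneity,
\begin{equation*}
(\nabla^m\varphi,\sigma)=|x|^{-d}\sum_{k=0}^mc_k|x|^kf^{(k)}(|x|)
\end{equation*}
for some constants $c_k$. Here $c_0=0$, because $(\nabla^mv,\sigma)=0$. The other terms have integral zero, because $\int_0^\infty t^{k-1}f^{(k)}(t)\,dt=0$ for $k\geq1$. Thus $Lu$ is supported at the origin. It is homogeneous of noninteger degree, and so it vanishes.

Now take $a=-1/4$. Let $\chi\in C_c^\infty(B(0,1/(2d)))$ equal $1$ near the origin, and let $u_1=(1-\chi)u$. Then $\nabla^mu_1\in L^2(\R^d)$. The function $g=Lu_1=-L(\chi u)$ is smooth, compactly supported, and orthogonal to polynomials of degree less than $m$. So $g=(-1)^m\sum_\alpha\partial^\alpha F_\alpha$ for some $F\in C_c^\infty(B(0,1))$, and $TF=\nabla^mu_1$. It follows that $\int E(\cdot,y)g(y)\,dy=u_1+P$ for some polynomial $P$ of degree less than $m$. Moving $m-q$ derivatives from $g$ onto $E$, we find that
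\begin{equation*}
|\nabla^{m-s}(u+P)(x)|\leq C\int_{B(0,1)}|E_{s,q}(x,y)|\,dy\quad\text{for a.e.\ }|x|>2.
\end{equation*}
Since $u$ is homogeneous and is not a polynomial, the infimum over $P$ of the average of the left-hand side over $\ann(0,R)$ equals $cR^{s-d/2-1/4}$ for some $c>0$.
\end{proof}

\begin{rmk}
For any $m\geq2$ and $0<a<1/2$, the function $u$ above is a solution in every ball, with $|\nabla^mu|\approx|x|^{a-d/2}$. For this operator $\omega_R(x)\to\infty$ as $R\to\infty$, at every point $x$. So the weight in \eqref{eqn:intro:Lipschitz} must depend on the scale. Also $p_L^+\leq2d/(d-2a)$, which is as close to $2$ as we like.
\end{rmk}

\section{Principal values}\label{sec:pv}

In this section we will represent $TF$ as a singular integral. Let
\begin{equation*}
T_\eps F(x)=\int_{|x-y|>\eps}K(x,y)\,F(y)\,dy.
\end{equation*}
If $x$ is a Lebesgue point of $\A$, then by rescaling the constant $\A(x)$ satisfies \eqref{eqn:elliptic}. Let $T^x$ and $K^x$ be the operator and kernel associated with this constant coefficient. The operator $T^x$ is a Fourier multiplier whose symbol is homogeneous of degree zero. We let $\mathbf C(x)$ be the mean of this symbol over the unit sphere, so that $|\mathbf C(x)|\leq1/\lambda$.

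\begin{thm}\label{thm:pv}
Let $p$ satisfy \eqref{eqn:range}, and let $F\in L^p(\R^d;V)$. For almost every $x$, the integral $T_\eps F(x)$ converges absolutely for all $\eps>0$, and
\begin{equation}\label{eqn:pv}
TF(x)=\mathbf C(x)F(x)+\lim_{\eps\to0}T_\eps F(x).
\end{equation}
Furthermore,
\begin{equation}\label{eqn:maximal}
\bigl\|\sup_{\eps>0}|T_\eps F|\bigr\|_{L^p}\leq C\|F\|_{L^p}.
\end{equation}
Finally, for almost every $x$ we have that $\eps^dK(x,x+\eps z)\to K^x(0,z)$ as $\eps\to0$, as distributions in $z\in\R^d\setminus\{0\}$.
\end{thm}

We will need the following lemma.

\begin{lem}\label{lem:blowup}
Almost every $x$ has the following property. If $F_0$ is bounded, compactly supported and constant near the origin, and if $F_\eps(y)=F_0((y-x)/\eps)$, then
\begin{equation*}
\lim_{\eps\to0}\limsup_{\rho\to0}\Bigl|\fint_{B(x,\rho)}TF_\eps-T^xF_0(0)\Bigr|=0.
\end{equation*}
\end{lem}

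\begin{proof}
By Lemma~\ref{lem:packing}, almost every $x$ lies in the interior of a dyadic cube $Q$ with $t_Q(x)=0$. There are countably many dyadic cubes, so we may assume that $x$ is an $L^2$ Lebesgue point of $G_Q$. Then $|G_Q(x)-I|\leq1/2$. We may also assume that $x$ is a Lebesgue point of $\A$ and that $\omega_1(x)<\infty$.

Let $\A_\eps(z)=\A(x+\eps z)$, and let $T^{(\eps)}$ be the associated operator. Put $v_\eps(z)=T^{(\eps)}F_0(z)=TF_\eps(x+\eps z)$ and $v=T^xF_0$. Then $v_\eps-v=T^{(\eps)}((\A(x)-\A_\eps)v)$. This tends to zero in $L^2$, because $\A_\eps\to\A(x)$ boundedly and locally in measure.

Suppose that $F_0$ is constant in $B(0,\sigma_0)$. Then $v$ is smooth in this ball. For small $\eps$, the array
\begin{equation*}
g_\eps(z)=v_\eps(z)-G_Q(x+\eps z)\,G_Q(x)^{-1}v(0)
\end{equation*}
is the $m$th gradient of a solution for $\A_\eps$ in $B(0,\sigma_0)$, and $g_\eps\to v-v(0)$ in $L^2(B(0,\sigma_0))$. If $\sigma\leq\sigma_0$ and $\eps$ is small, then
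\begin{equation*}
\limsup_{\rho\to0}\Bigl|\fint_{B(0,\rho)}v_\eps-v(0)\Bigr|=\limsup_{\rho\to0}\Bigl|\fint_{B(0,\rho)}g_\eps\Bigr|\leq\omega_1(x)\,[g_\eps]_{B(0,\sigma)}.
\end{equation*}
Let $\eps\to0$, and then let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
By \eqref{eqn:K} and Theorem~\ref{thm:Lipschitz} for $L^*$, for almost every $x$ and all $\tau>0$,
\begin{equation*}
\int_{\ann(x,\tau)}|K(x,y)|\,|F(y)|\,dy\leq C\omega_\tau(x)\,\tau^{-d/p}\|F\|_{L^p}.
\end{equation*}
Applying \eqref{eqn:growth} with a Meyers exponent larger than $p$, we may sum over dyadic $\tau\geq\eps$. This proves absolute convergence.

Let $Y$ be a finite union of closed dyadic cubes. The map $x\mapsto K(x,\cdot)\in L^1(Y)$ is locally integrable outside $Y$. There are countably many such $Y$, so almost every $x$ is a Lebesgue point of all those maps for which $x\notin Y$. For such $x$,
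\begin{equation}\label{eqn:Lebesgue}
\int K(x,y)F'(y)\,dy=\lim_{\rho\to0}\fint_{B(x,\rho)}TF'
\end{equation}
for every bounded $F'$ whose support is compact and does not contain $x$. Together with Lemma~\ref{lem:blowup}, this proves the last statement of the theorem.

We turn to \eqref{eqn:maximal}. By truncation and Fatou's lemma, we may assume that $F$ is bounded and compactly supported. Choose $p_0<p$ in the range \eqref{eqn:range}, and let
\begin{equation*}
H=\M(TF)+\M(|F|^{p_0})^{1/p_0},
\end{equation*}
so that $\|H\|_{L^p}\leq C\|F\|_{L^p}$. Let $F'=F-F\1_{B(x,\eps)}$. Then $\Pi^LF'$ is a solution in $B(x,\eps)$. By \eqref{eqn:Lebesgue}, \eqref{eqn:L1} and the boundedness of $T$ on $L^{p_0}$, we have the following form of Cotlar's inequality:
\begin{equation*}
|T_\eps F(x)|\leq\omega_\eps(x)[TF']_{B(x,\eps/2)}\leq C\omega_\eps(x)\fint_{B(x,\eps)}|TF'|\leq C\omega_\eps(x)\inf_{B(x,\eps)}H.
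\end{equation*}
The sets $O_t=\{H^p>t\}$ are open and have finite measure. Let $d_t(x)=\dist(x,\R^d\setminus O_t)$. If $t<\inf_{B(x,\eps)}H^p$, then $\eps\leq d_t(x)$. Hence
\begin{equation*}
\sup_{\eps>0}|T_\eps F(x)|^p\leq C\int_0^\infty\1_{O_t}(x)\,\omega_{d_t(x)}(x)^p\,dt.
\end{equation*}
On a Whitney cube $Q$ of $O_t$ we have that $d_t\leq C\ell(Q)$, and $\int_Q\omega_{C\ell(Q)}^p\leq C|Q|$ by Theorem~\ref{thm:Lipschitz}. The integral in $x$ of the right-hand side is therefore at most $C\int_0^\infty|O_t|\,dt=C\|H\|_{L^p}^p$. This proves \eqref{eqn:maximal}.

By \eqref{eqn:maximal} and density, it suffices to prove \eqref{eqn:pv} for step functions $F$. Almost every $x$ is a Lebesgue point of $TF$ near which $F$ equals a constant $\xi$. Let $F_0=\xi\1_{B(0,1)}$. By \eqref{eqn:Lebesgue}, if $\eps$ is small then
\begin{equation*}
TF(x)-T_\eps F(x)=\lim_{\rho\to0}\fint_{B(x,\rho)}TF_\eps.
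\end{equation*}
By Lemma~\ref{lem:blowup}, this tends to $T^xF_0(0)$ as $\eps\to0$. The Fourier transforms of $\psi_\rho$ and $\1_{B(0,1)}$ are radial, and so integration in polar coordinates gives $\psi_\rho*T^xF_0(0)=\mathbf C(x)\xi$ for all $\rho<1$. Thus $T^xF_0(0)=\mathbf C(x)F(x)$, and the proof is complete.
\end{proof}

\begin{thebibliography}{AHLMT02}

\bibitem[AS16]{ArmS16} S.~N. Armstrong and C.~K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 423--481.

\bibitem[AHLMT02]{AusHLMT02} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh, and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. \textbf{156} (2002), 633--654.

\bibitem[AL87]{AveL87} M.~Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

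\bibitem[Bar16]{Bar16} A.~Barton, \emph{Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients}, Manuscripta Math. \textbf{151} (2016), 375--418; arXiv:1409.7600.

\bibitem[BD22]{BarD22} A.~Barton and M.~J. Duffy Jr., \emph{Gradient estimates and the fundamental solution for higher-order elliptic systems with lower-order terms}, arXiv:2210.09207.

\bibitem[BH03]{BebH03} M.~Bebendorf and W.~Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. \textbf{95} (2003), 1--28.

\bibitem[CGO17]{ConGO17} J.~G. Conlon, A.~Giunti, and F.~Otto, \emph{Green's function for elliptic systems: existence and Delmotte--Deuschel bounds}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1602.05625.

\bibitem[Dav97]{Dav97} E.~B. Davies, \emph{Limits on $L^p$ regularity of self-adjoint elliptic operators}, J. Differential Equations \textbf{135} (1997), 83--102.

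\bibitem[DG68]{DeG68} E.~De~Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 135--137.

\bibitem[Fei22]{Fei22} M.~Feischl, \emph{Inf-sup stability implies quasi-orthogonality}, Math. Comp. \textbf{91} (2022), 2059--2094.

\bibitem[Gan26]{Gan26} T.~Gantumur, \emph{Projection geometry and relaxed quasi-orthogonality for inf-sup stable Galerkin methods}, arXiv:2609.16265.

\bibitem[GO19]{GiuO19} A.~Giunti and F.~Otto, \emph{On the existence of the Green function for elliptic systems in divergence form}, arXiv:1911.02110.

\bibitem[GNO20]{GloNO20} A.~Gloria, S.~Neukamm, and F.~Otto, \emph{A regularity theory for random elliptic operators}, Milan J. Math. \textbf{88} (2020), 99--170.

\bibitem[GW82]{GruW82} M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

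\bibitem[GG71]{GurG71} V.~I. Gurari\u{\i} and N.~I. Gurari\u{\i}, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 210--215.

\bibitem[HK07]{HofK07} S.~Hofmann and S.~Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. \textbf{124} (2007), 139--172.

\bibitem[Jam72]{Jam72} R.~C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem[LSW63]{LitSW63} W.~Littman, G.~Stampacchia, and H.~F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem[Maz68]{Maz68} V.~G. Maz'ya, \emph{Examples of nonregular solutions of quasilinear elliptic equations with analytic coefficients}, Funct. Anal. Appl. \textbf{2} (1968), 230--234.

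\bibitem[Mey63]{Mey63} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem[MT97]{MurT97} F.~Murat and L.~Tartar, \emph{$H$-convergence}, Topics in the mathematical modelling of composite materials, Birkh\"auser, Boston, 1997, pp.~21--43.

\bibitem[She05]{She05} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 173--197.

\end{thebibliography}

\end{document}
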